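\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,esint,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\bu{\mathbf u}
\def\bU{\mathbf U}
\def\bV{\mathbf V}
\def\bz{\mathbf z}

\begin{document}

\title{The logarithmic law of heat exchange at a wall under time-correlated turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the law of the wall and the logarithmic law for the mean temperature in a channel stirred by a self-similar hierarchy of random eddies. The eddies have lifetimes comparable to their turnover times, and no closure or smallness assumption is made. The thermal von K\'arm\'an constant exists and is independent of the Prandtl number, the inner and outer flows and the thermal boundary condition. At a wall with prescribed flux the classical law holds with a power-law error. At an isothermal wall there is in addition a universal $\log\log$ term, which we show can be nonzero. We also find the exact asymptotic cooling rate.
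\end{abstract}

\section{Introduction}

The engineering theory of turbulent heat exchange rests on one law. Near a wall, the mean temperature grows like the logarithm of the distance, with a slope independent of the molecular properties of the fluid. The heat transfer coefficient therefore decreases only like the inverse logarithm of the Reynolds number \cite{LL,KY}. The classical derivations postulate that the mean gradient forgets both the molecular and the outer scale, and postulates of this kind have been disputed \cite{Bar}. Our purpose is to derive the law from the advection--diffusion equation, making assumptions on the velocity only.

We work in the channel $\R^{d-1}\times(0,2h)$, $d\ge2$, with points $(x,y)$ and in wall units. Thus $h=2^n$ stands for the friction Reynolds number and $\kappa>0$ for the inverse Prandtl number. The fluid is heated uniformly,
\begin{equation}\label{PDE}
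\partial_tT+(\bU+\bu)\cdot\nabla T=\kappa\Delta T+h^{-1},\qquad T|_{t=0}=T_0(y)\in L^2(0,2h),
\end{equation}
and the walls are either isothermal or remove heat at a prescribed rate:
\[
\text{(D)}\quad T=0,\qquad\qquad\text{(N)}\quad \kappa\,\partial_{\mathbf n}T=-1 .
\]
In both cases the steady mean flux through each wall is $1$.

For velocities which are white in time, Flandoli, Galeati and Luo \cite{FGL} proved that cooling is enhanced although the noise vanishes at the boundary, and they asked for more realistic regimes. Channels with white noise are treated in \cite{FL} and by Flandoli, Lange and Nobili \cite{FLN}. Porporato \cite{Por} obtains a logarithmic profile by modelling the height of a particle as a self-similar jump process. In all these works the mean solves a closed equation. Pappalettera \cite{Pap} treats Ornstein--Uhlenbeck velocities of short correlation time, without walls. For homogeneous Markovian flows with a spectral gap, an eddy diffusivity exists at any correlation time \cite{FK,KLO}, but it describes only scales much larger than the eddies.

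Near a wall no such separation is available. The eddies at height $y$ have size and lifetime of order $y$ \cite{Tow}, and the mean temperature varies on the same scale. To our knowledge, the logarithmic law has not previously been proved for a flow of this kind.

Let us describe the model. An \emph{eddy field} consists of:
\begin{itemize}
\item a stationary reversible Markov process $\omega_t$ on a standard probability space, with Dirichlet form $\cE_0$;
\item a measurable group $(\tau_x)_{x\in\R^{d-1}}$ of measure preserving maps which commute with its semigroup;
\item a function $\bV(y,\omega)\in\R^d$ such that $(x,y)\mapsto\bV(y,\tau_x\omega)$ is $C^2$, divergence free, and zero for $y=0$ and for $y\ge3/2$.
\end{itemize}
Let $V^\sharp(\omega)$ be the $C^2$ norm of this vector field on $\{|x|\le1\}$. We use three hypotheses.
\begin{itemize}
\item[(H1)] $\operatorname{Var}g\le C\cE_0(g)$ for all $g$.
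\item[(H2)] $\E\bV(y)=0$, $\sup_y\cE_0(\bV(y))<\infty$, $V^\sharp\in L^4$, and $\E(V^\sharp g)^2\le C(\E g^2+\cE_0(g))$ for all $g$.
\item[(H3)] $\bV(y)=0$ for $y\le1/2$, and $\E[\bV(y)\otimes\bV(y)]\ge cI>0$ for $2/3\le y\le4/3$.
\end{itemize}
They hold for Ornstein--Uhlenbeck vortex patches of any amplitude and any correlation time; see Section \ref{sec ex}.

Fix eddy fields $\bV$ and $\bV^{\rm out}$ satisfying (H1)--(H3), and $\bV^{\rm in}$ satisfying (H1)--(H2). The mean flow $\bU(y)=\bU(2h-y)$ is horizontal. On $[0,h]$ it equals a fixed Lipschitz function with $\bU(0)=0$ and $\bU(y)=A\log y+A'$ for $y\ge1$; the case $\bU=0$ is allowed. Put $c_k=\bU(2^k)$. For $0\le k\le n$, \emph{level $k$} is the velocity field
\[
\bV\big(2^{-k}y,\ \tau_{2^{-k}(x-c_kt)}\,\omega^k_{2^{-k}t}\big),
\]
where the processes $\omega^k$ are independent, and $\bV$ is replaced by $\bV^{\rm in}$ for $k=0$ and by $\bV^{\rm out}$ for $k=n$. Its eddies have size and lifetime $2^k$ and travel with the local mean flow. The field $\bu$ is the sum of these levels and of an independent copy reflected in the plane $y=h$. It is incompressible and vanishes on the walls.

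Solutions of \eqref{PDE} are understood to be weak, adapted, horizontally homogeneous jointly with the flow, and of finite mean energy. As $t\to\infty$, $\E T(t,x,y)$ converges in $L^2(0,2h)$ to an $H^1$ function. Let $T_h(y)$ be this limit minus its value at the wall. We define the bulk temperature $R_h$, and the average of a function over one octave, by
\[
R_h=\frac1{2h}\int_0^{2h}T_h\,dy,\qquad \overline g(y)=\frac1{\log2}\int_{y/2}^yg(y')\frac{dy'}{y'} .
\]
The constants $C,\gamma>0$ below do not depend on $h$ or $y$.

\begin{theorem}[Law of the wall]\label{thm wall}
For each wall condition there is a function $f$ on $(0,\infty)$, independent of $h$ and $\bV^{\rm out}$, such that
\[
\big|\overline{T_h}(y)-\overline f(y)\big|\le C(y/h)^\gamma\quad(1\le y\le h/4),\qquad \big|R_h-\overline f(h)\big|\le C .
\]
\end{theorem}

The main result identifies $f$.

\begin{theorem}[Logarithmic law]\label{thm log}
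There are $\cK\in(0,\infty)$ and $b\in\R$, depending only on $\bV$ and $A$, and constants $B_N,B_D$, such that as $y\to\infty$
\begin{align*}
\overline f(y)&=\frac1\cK\log y+B_N+O(y^{-\gamma})&&\text{under {\rm(N)}},\\
\overline f(y)&=\frac1\cK\log y+b\log\log y+B_D+O\big((\log y)^{-1/3}\big)&&\text{under {\rm(D)}}.
\end{align*}
\end{theorem}

Thus the \textbf{thermal von K\'arm\'an constant} $\cK$ does not depend on $\kappa$, on the inner and outer flows, or on the wall condition. The term with $b$ is absent from the classical theory, and it cannot be removed.

\begin{theorem}\label{thm b}
There are eddy fields $\bV$ satisfying {\rm(H1)--(H3)} for which, with $A=0$, one has $b<0$.
\end{theorem}

The reason is the following. Seen from height $y$, an isothermal wall lies behind a thermal resistance of order $\log y$. It therefore absorbs a fraction of order $1/\log y$ of the temperature fluctuations created at that height, and these fractions are not summable over the octaves. Modulation of the wall region by large eddies is a familiar theme in the physics literature \cite{CMM}.

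Finally we return to the cooling problem of \cite{FGL}. Without stirring, the cooling rate is $\kappa\pi^2/(4h^2)$.

\begin{theorem}[Cooling law]\label{thm cool}
Let $T$ solve \eqref{PDE} without the source, under {\rm(D)}, and let $m(t)=\fint_0^{2h}\E T(t,x,y)\,dy$. Then, with $R_h$ the bulk temperature for {\rm(D)},
\[
\sup_{t\ge0}\Big|m(t)-m(0)e^{-t/(hR_h)}\Big|\le\frac C{\log h}\Big(\fint_0^{2h}T_0^2\Big)^{1/2}.
\]
The rate $1/(hR_h)$ is asymptotic to $\cK/(h\log h)$.
\end{theorem}

\begin{remark}
The model is kinematic: $\bu$ does not solve the Navier--Stokes equations. Eddies of size $2^k$ occupy only heights comparable to $2^k$, so Townsend's inactive motions and the Kolmogorov range are not represented. The octave average removes a log-periodic oscillation caused by the dyadic spacing of the levels.
\end{remark}

Several tools are borrowed. We condition on the present state of the flow, as in the theory of tracers \cite{KLO}. Lemma \ref{lem P} adapts the duality proof of the hypoelliptic Poincar\'e inequality in \cite{AAMN}. The decay estimates are of Saint-Venant and hole-filling type \cite{Tou,Wid}, and Lemma \ref{lem reg} uses commutators in the manner of \cite{DL}. The steps specific to this problem are the removal of the large eddies by a martingale in the scale variable, and the comparison of three distant scales, which produces $\cK$ and $b$ without solving a cell problem.

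\section{Vortex patch flows}\label{sec ex}

\subsection{Preliminaries on white noise}

If the levels were white in time, the mean flux would be $(\kappa+D(y))T_h'(y)$ with an explicit eddy diffusivity satisfying $D(2y)=2D(y)$. The logarithm would follow by one integration.

For positive correlation time the flux is not a function of the mean profile. Moreover, the temperature at height $y$ depends on all the larger eddies, which are almost frozen on the local time scale, so there is no uniform spectral gap. The local P\'eclet number is of order $y$, so molecular diffusion gives no uniform ellipticity either.

\subsection{Examples}

Let $\mathbf w\in C_c^\infty(B(0,1/20);\R^d)$ be divergence free, with values spanning $\R^d$. Let $\omega$ be a white noise on the strip $\R^{d-1}\times[3/5,7/5]$, evolving as an Ornstein--Uhlenbeck process with any positive rate, and put
\begin{equation}\label{OU}
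\bV_0(y,\tau_x\omega)=\int\mathbf w\big((x,y)-\bz\big)\,\omega(d\bz).
\end{equation}
This is a time-correlated version of the vortex patch noise of \cite{FGL}. Hypothesis (H1) is the Gaussian Poincar\'e inequality. The covariance in (H3) is $\int\mathbf w\otimes\mathbf w>0$. The variable $V^\sharp$ has Gaussian tails, so (H2) follows from Gross's logarithmic Sobolev inequality and
\[
c\,\E(V^\sharp g)^2\le\operatorname{Ent}(g^2)+\E g^2\,\log\E e^{c(V^\sharp)^2}.
\]
Flows built from \eqref{OU} are mixing under horizontal translations. For them, the expectations in our theorems are almost surely equal to plane averages.

A non-Gaussian example is any centred homogeneous divergence free field with bounded $V^\sharp$ and with the support and covariance required above, resampled at the jumps of a Poisson process.

For Theorem \ref{thm b} we use an intermittent flow. Let $\omega$ in \eqref{OU} relax at rate $\lambda^2\ge1$. Let $\varepsilon=\pm1$ be an independent spin, which flips at rate $1/2$ and is not affected by translations. For $0<\eta\le1/2$ the field
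\begin{equation}\label{inter}
\bV=\lambda(1+\eta\varepsilon)^{1/2}\,\bV_0
\end{equation}
satisfies (H1)--(H3).

\section{Proofs}

Implicit constants may depend on $d$, $\kappa$, $\bU$ and the eddy fields. The exponent $\gamma>0$ may decrease from line to line.

\subsection{The conditional mean}

Let $\Omega$ be the product of the state spaces of all levels. Write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. We regard $\bu$, and its vertical component $v$, as functions of $y$ with values in $L^2(\Omega)$.

A horizontal translation by $x$ acts on level $k$ as $\tau_{2^{-k}x}$. Let $\nabla_x$ be the generator of this action, and $\nabla=(\nabla_x,\partial_y)$. Let $\partial_0$ generate the group which acts on level $k$ as $\tau_{-2^{-k}c_kt}$. Let $L$ be the sum of the generators of the processes $\omega^k_{2^{-k}t}$, and $\cE$ its Dirichlet form. The operators $\nabla_x$, $\partial_0$ and $L$ commute.

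The state of the flow seen from $x=0$ is a stationary Markov process on $\Omega$ with generator $L+\partial_0$. Let $\theta(t,y)\in L^2(\Omega)$ be the conditional mean of $T(t,0,y)$ given this state at time $t$. Testing \eqref{PDE} against functions of $y$ and of the state gives
\[
\partial_t\theta+\cG\theta=h^{-1},\qquad \cG=\partial_0+(\bU+\bu)\cdot\nabla-L-\kappa\Delta ,
\]
with the same wall condition. The adjoint $\cG^*$ corresponds to reversing the signs of $\bU$ and of the eddy fields. All our results apply to it, and its objects carry a star.

Let $\Pi_k$ be the conditional expectation given the levels $0,\dots,k$ of the lower wall, and let $\Pi^k$ be the average over those levels. For $y\le2^k<h$, the velocity depends only on them. Hence \emph{$\Pi_k$ commutes with $\cG$ on $[0,2^k]$}.

Put $\|g\|_y^2=\|g\|^2+(1+y)\cE(g)$, with dual norm $\|\cdot\|_{y,*}$; in the upper half of the channel, replace $y$ by $2h-y$. Tensorizing (H1) and using (H2), we get
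\begin{equation}\label{gap}
\|g-\Pi^kg\|^2\lesssim2^k\cE(g),\qquad \|\bu(y) g\|\lesssim\|g\|_y .
\end{equation}
Since $\bu(y)$ is centred and depends only on levels of size comparable to $1+y$, it follows that for $y\le 2^j$
\begin{equation}\label{form}
\|\Pi^j(\bu g)\|^2\lesssim(1+y)\cE(g),\qquad|\<vg,g\>|\lesssim\|g\|_y^2 .
\end{equation}
Let $I_0=[0,1]$ and $I_j=[2^{j-1},2^j]$. We use the scale invariant quantities
\[
e_I(\theta)=\int_I\big(\cE(\theta)+\kappa\|\nabla\theta\|^2\big),\quad
[g]_I^2=\int_I(1+y)\|g\|_{y,*}^2,\quad
|\theta|_j^2=\fint_{I_j}\|\theta\|^2 .
\]
We abbreviate $e_j=e_{I_j}$, $[g]_j=[g]_{I_j}$ and $E_j=e_{[0,2^j]}$. Without a subscript, $e$ and $[g]$ refer to the whole channel. Solutions are weak solutions of finite energy.

The heat flux towards the wall, the energy flux and the Wronskian are
\begin{gather*}
J(\theta)=\kappa\partial_y\theta-v\theta,\qquad
\Phi(\theta)=\kappa\<\theta,\partial_y\theta\>-\tfrac12\<v\theta,\theta\>,\\
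W(\theta,\psi)=\<J(\theta),\psi\>-\kappa\<\theta,\partial_y\psi\> .
\end{gather*}
If $\cG\theta=g$, then
\begin{equation}\label{id}
\begin{gathered}
(\E J(\theta))'=-\E g,\qquad \Phi(\theta)'=\cE(\theta)+\kappa\|\nabla\theta\|^2-\<g,\theta\>,\\
W(\theta,\psi)'=\<\theta,\cG^*\psi\>-\<g,\psi\> .
\end{gathered}
\end{equation}
To justify these, test with spectral truncations of $\theta$ and $\psi$ with respect to $\partial_0$. The truncations converge in the energy norm, and the terms with $\partial_0$ cancel by skew-symmetry. At the wall, $\Phi=0$ under a homogeneous Dirichlet or Neumann condition, and $\Phi=\E\theta(0)$ under (N).

For fixed $h$ the energy is coercive (modulo constants under (N)). Lions' version of the Lax--Milgram lemma gives a steady solution $\theta_h$, which we normalize by $\E\theta_h(0)=0$. The energy identity gives its uniqueness, and the convergence of $\theta(t)$ to it up to a constant. Thus $T_h=\E\theta_h$, and $\E J(\theta_h)=1-y/h$ by reflection symmetry.

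If $\theta$ depends only on levels $\le k$, then \eqref{gap} and \eqref{form} give
\begin{equation}\label{top}
\fint_{I_k}\big|\Phi(\theta)-\E\theta\,\E J(\theta)\big|=\fint_{I_k}|\Phi(\theta-\E\theta)|\lesssim e_k(\theta).
\end{equation}

Next we show that solutions obey a Poincar\'e inequality which does not rely on molecular diffusion. Let $\nabla^j=(\partial_0+c_j\cdot\nabla_x,\nabla_x)$. Let $S_j$ be the product of $\Pi^j$ and the spectral projection on $\{-L\le2^{-j},\ |\nabla^j|\le2^{-j}\}$.

\begin{lemma}\label{lem P}
Let $3\le j<n$, and let $\cG\theta=g$ on $I=I_{j-1}\cup I_j$. Then $a_j=a_j(\theta):=S_j\fint_I\theta$ satisfies
\[
\fint_I\|\theta-a_j\|^2+4^j\|\nabla^ja_j\|^2+2^j\cE(a_j)\lesssim e_I(\theta)+[g]_I^2 .
\]
This also holds for $\kappa=0$, provided $\nabla\theta\in L^2$. On $I=[h/4,7h/4]$ it holds with a constant in place of $a_j$.
\end{lemma}

\begin{proof}
Rescale so that $2^j=1$. Let $X^2$ be the right-hand side, and put $Z=\Pi^j\theta$. By \eqref{gap}, $\theta-Z$ is $O(X)$ in $L^2(I\times\Omega)$.

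The transport part of $\cG$ is $\mathbf B\cdot\widetilde\nabla$, where $\widetilde\nabla=(\nabla^j,\partial_y)$ and $\mathbf B=(1,\bU-c_j+\bu)$. The matrix $\Gamma(y)=\E[\mathbf B\otimes\mathbf B]$ is Lipschitz, and uniformly positive by (H3). Let $\Psi=\Pi^j\Psi$ be an $\R^{d+1}$-valued function which vanishes at the ends of $I$, and test the equation with $\mathbf B\cdot\Gamma^{-1}\Psi$. The transport of $Z$ contributes $-\int\<Z,\widetilde\nabla\cdot\Psi\>$. In the transport of $\theta-Z$ we move the derivative to the test function. Since $\mathbf B$ and $\Psi$ are independent, (H2) bounds this term and all the others:
\begin{equation}\label{dual}
\Big|\int_I\<Z,\widetilde\nabla\cdot\Psi\>\Big|\lesssim X\Big(\int_I\|\widetilde\nabla\Psi\|^2+\cE(\Psi)\Big)^{1/2}.
\end{equation}

The spectral part of $Z$ where $-L>1$ is $O(X)$, because $\cE(Z)\le\cE(\theta)$. Split the rest into $S_j\theta$ and the pieces $Z_l$, $l\ge0$, on which $2^l<|\nabla^j|\le2^{l+1}$. Taking for $\Psi$ the vertical field $\int^y(S_j\theta-a_j)$ shows that $S_j\theta-a_j$ is $O(X)$.

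For $Z_l$, cut $I$ into $2^l$ equal intervals. On each of them replace $Z_l$ by its mean times a rescaled bump of mean one, and call the result $\widetilde Z_l$. The field
\[
\Psi_l=\Big(\nabla^j(\nabla^j\cdot\nabla^j)^{-1}\widetilde Z_l,\ \int^y(Z_l-\widetilde Z_l)\Big)
\]
vanishes at the ends of $I$ and has divergence $Z_l$. Its norm in \eqref{dual} is $\lesssim\|Z_l\|_{L^2}$. By orthogonality, $\Psi=\sum_l\Psi_l$ shows that $\sum_lZ_l$ is $O(X)$.

The choice $\Psi=\chi(y)(\nabla^ja_j,0)$, with $\chi$ a bump, bounds $\nabla^ja_j$. Finally $\cE(a_j)\le\fint_I\cE(\theta)$. In the core the proof is the same, with $Z=\E\theta$.
\end{proof}

We chain these estimates, using the ordinary Poincar\'e inequality for $y\le4$:
\begin{equation}\label{chain}
|\theta-a_j|_i\lesssim\sum_{l=i}^j\big(e_l(\theta)^{1/2}+[g]_l\big),\qquad 0\le i<j .
\end{equation}
Note that $a_j$ is a constant if $\theta$ depends only on levels $\le j$. Likewise, for a solution in the whole channel there is a constant $c$ such that
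\begin{equation}\label{global}
|\theta-c|_j^2\lesssim(n-j+1)\big(e(\theta)+[g]^2\big),\qquad\fint_0^{2h}\|\theta-c\|^2\lesssim e(\theta)+[g]^2 .
\end{equation}
For $\theta_h$ we have $[g]\lesssim1$ and $\E\theta_h(0)=0$. Hence $e(\theta_h)=2R_h\lesssim\sqrt{n(e(\theta_h)+1)}$, and so
\begin{equation}\label{apriori}
e(\theta_h)\lesssim n .
\end{equation}

\subsection{Proof of Theorems \ref{thm wall} and \ref{thm cool}}

\subsubsection{The wall solution}

\begin{lemma}\label{lem SV}
Let $\cG w=g$ on $[0,2^N]$, where $g$ is a constant with $|g|\le2^{-N}$. Assume that $w$ satisfies a homogeneous wall condition, and that $\E w=\E J(w)=0$ at $y=0$. Then, for $k\le N$,
\[
E_k(\Pi_kw)+|\E w|_k^2\lesssim2^{-\gamma(N-k)}\big(E_N(w)+1\big).
\]
\end{lemma}

\begin{proof}
Let $H_k=E_k(\Pi_kw)$. We have $\E J(w)=-gy$. For $y\in I_k$, \eqref{id} therefore gives
\[
H_{k-1}\le e_{[0,y]}(\Pi_kw)=\Phi(\Pi_kw-\E w)(y)-g\int_0^y\big(\E w(y)-\E w(y')\big)dy' .
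\]
Average over $I_k$, and use \eqref{top}, \eqref{chain} and $e_k(\Pi_kw)\le H_k-H_{k-1}$. We obtain
\[
H_{k-1}\lesssim H_k-H_{k-1}+2^{k-N}\big(H_k^{1/2}+2^{k-N}\big).
\]
So $H_{k-1}\le qH_k+C4^{k-N}$ with $q<1$, and iteration bounds $H_k$. By Lemma \ref{lem P} for $\Pi_iw$, the mean square oscillation of $\E w$ on $I_{i-1}\cup I_i$ is $\lesssim H_i+4^{i-N}$. Summing the square roots over $i\le k$ bounds $|\E w|_k$.
\end{proof}

\begin{lemma}\label{lem seq}
Let $X_k,\delta_k\ge0$ and $Y_k\in\R$ satisfy
\[
X_k\le Y_k-Y_{k-1}+\delta_k,\qquad|Y_k|\lesssim X_k+\delta_k\qquad(k_0<k\le k_1).
\]
If $\gamma$ is small, then for every $m$ the weights $\pi_k=2^{-\gamma|k-m|}$ satisfy
\[
\sum\pi_kX_k\lesssim\sum\pi_k\delta_k+\pi_{k_0}|Y_{k_0}|+\pi_{k_1}|Y_{k_1}| .
\]
\end{lemma}

\begin{proof}
Multiply by $\pi_k$, sum by parts, and use $|\pi_{k+1}-\pi_k|\lesssim\gamma\pi_k$.
\end{proof}

Apply Lemma \ref{lem SV} with $N=n-1$ to $\Pi_N\theta_{2^n}-\Pi_N\theta_{2^{n+1}}$. By \eqref{apriori}, the functions $\Pi_k\theta_{2^n}$ converge on $[0,2^k]$ as $n\to\infty$, in energy and in $L^2$. The limit $\Theta_k$ satisfies the wall condition, and on $[0,2^k]$
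\[
\cG\Theta_k=0,\qquad\E J(\Theta_k)=1,\qquad\E\Theta_k(0)=0,\qquad\Pi_k\Theta_{k+1}=\Theta_k .
\]
The same estimates give $E_k(\Theta_k)\lesssim k+1$. Comparing two outer flows in the same way shows that $\Theta_k$ does not depend on $\bV^{\rm out}$. Define
\[
f=\E\Theta_k\ \text{ on }[0,2^k],\qquad f_k=\overline f(2^k),\qquad\zeta_k=\Theta_k-\Pi_{k-1}\Theta_k .
\]

\begin{proposition}\label{prop wall}
For large $k$ and $j\le k$,
\[
f_k\asymp k,\qquad|f_k-f_{k-1}|+e_k(\Theta_k)+E_k(\zeta_k)\lesssim1,\qquad|\Theta_k-f_k|_j\lesssim k-j+1 .
\]
\end{proposition}

\begin{proof}
Put $H_k=E_k(\Theta_k)$ and $Y_k=H_k-f_k$. By orthogonality,
\[
X_k:=H_k-H_{k-1}=e_k(\Theta_k)+E_{k-1}(\zeta_k).
\]
By \eqref{id} and \eqref{top}, $|Y_k|\lesssim X_k$. By Lemma \ref{lem P}, $\delta_k:=|f_k-f_{k-1}|\lesssim(X_k+X_{k-1})^{1/2}$. Apply Lemma \ref{lem seq} with $k_1\to\infty$, and then Young's inequality. This gives $X_k\lesssim1$, and hence $f_k=H_k+O(1)$.

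On the other hand, averaging $1=\kappa f'-\<v,\Theta_k\>$ over $I_k$ gives $1\lesssim e_k(\Theta_k)\le X_k$. So $f_k\asymp k$. The last bound follows from \eqref{chain}, since the energy of $\Theta_k$ above $2^{j-1}$ is at most $H_k-H_{j-1}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm wall}}

Let $N=n-1$. Let $\chi$ be a cutoff equal to $1$ for $y\le h/4$ and to $0$ for $y\ge h/2$. Let $\theta^{\rm app}$ be the sum of the constant $f_N$, of $\chi(\Theta_N-f_N)$, and of the reflected copy of the latter at the upper wall.

The difference $w=\theta_h-\theta^{\rm app}$ satisfies homogeneous wall conditions, and has zero mean and zero mean flux at the walls. So $g=\cG w$ has $\int_0^{2h}\E g=0$. It equals $1/h$ for $y\le h/4$, and $h\int\|g\|^2\lesssim1$ by Proposition \ref{prop wall}. With $c$ as in \eqref{global},
\[
e(w)=\int_0^{2h}\<g,w-c\>\lesssim(e(w)+1)^{1/2}.
\]
Thus $e(w)\lesssim1$. Lemma \ref{lem SV} on $[0,h/4]$ gives $|T_h-f|_k\lesssim2^{-\gamma(n-k)}$ for $k\le n-2$, which is the first claim. The case $k=n-2$ shows that $c=O(1)$. By \eqref{global} and Proposition \ref{prop wall},
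\begin{equation}\label{flat}
\fint_0^{2h}\|\theta_h-f_n\|^2\lesssim1 .
\end{equation}
This contains the second claim. \qed

\subsubsection{Proof of Theorem \ref{thm cool}}

By duality $R_h^*=R_h$, and $R_h\asymp\log h$. Let $\theta(t)$ be the conditional mean of $T$, and put $p(t)=R_h^{-1}\fint\<\theta(t),\theta_h^*\>$. Then $p'=-m/(hR_h)$. The $L^2$ norm of $\theta(t)$ does not increase, so \eqref{flat} for $\theta_h^*$ gives
\[
|p(t)-m(t)|\lesssim R_h^{-1}\Big(\fint T_0^2\Big)^{1/2}.
\]
The estimate follows by variation of constants. The asymptotic value of the rate will follow from Theorem \ref{thm log}. \qed

\subsection{Preparation to the proof of Theorem \ref{thm log}}

\subsubsection{The effect of one level on the region below it}

On $[0,2^{k-1}]$ the function $\zeta_k$ solves $\cG\zeta_k=0$ with a homogeneous wall condition. Put $\iota=1$ under (D) and $\iota=0$ under (N).

\begin{lemma}\label{lem decay}
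For $k/2\le j<k$,
\[
|\zeta_k|_j^2\lesssim k-j,\qquad E_j(\zeta_k)\lesssim2^{-\gamma(k-j)}+\iota\,\frac{k-j}k .
\]
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_k$, $E_j=E_j(\zeta)$ and $a=a_j(\zeta)$. Since $\zeta$ is centred and depends only on levels $\le k$, we have $|\zeta|_{k-1}^2\lesssim e_{k-1}(\zeta)\lesssim1$. Then \eqref{chain} gives $|\zeta|_j^2+\|a\|^2\lesssim k-j$.

Let $\ell=1$ under (N), and $\ell(y)=\min\{1,\log(1+y)/\log(1+2^{j-1})\}$ under (D). The function $\psi=\zeta-\ell a$ vanishes at the wall in case (D). Put
\[
X=E_j-E_{j-2}+\iota\|a\|^2/j .
\]
By Lemma \ref{lem P},
\[
|\psi|_j^2+e_j(\psi)+E_j(\ell a)+4^j\|\nabla^ja\|^2+\int_0^{2^j}(1+y)\|\nabla(\ell a)\|^2\lesssim X .
\]
Test $\cG\psi=-\cG(\ell a)$ with $\chi^2\psi$, where $\chi$ decreases from $1$ to $0$ across $I_j$. By \eqref{form}, the left side is at least $E_{j-1}(\psi)-CX$.

On the right, the terms with $L$ and $\kappa\Delta$ are $\lesssim X^{1/2}(E_j+X)^{1/2}$. By \eqref{form}, so is the term with $\bu$, whose integrand is $\chi^2\<\nabla(\ell a),\Pi^j(\bu\psi)\>$. For the remaining term we have on $I_i$, $i\le j$,
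\[
\|(\partial_0+\bU\cdot\nabla)a\|\lesssim(j-i+1)2^{-j}X^{1/2},\qquad|\psi|_i\lesssim(j-i+1)(E_j+X)^{1/2}.
\]
The second bound uses \eqref{chain} and $1-\ell\lesssim\iota(j-i+1)/j$. Since $|I_i|\le2^i$, the sum over $i$ obeys the same estimate as the other terms.

Therefore $E_j\lesssim X$. This means $E_{j-2}\le qE_j+C\iota(k-j)/k$ with $q<1$, and we conclude by iteration.
\end{proof}

From now on $M$ is a large integer and $s=\lceil\log^2M\rceil$. Thus $2^{-\gamma s}$ is smaller than every power of $1/M$. The next lemma says that large eddies see a Robin condition.

\begin{lemma}\label{lem Robin}
Let $M\le m\le4M$, $|k-m|\le4s$ and $k-s^3\le j<k-s$. Put $\beta=\iota/f_m^*$. If $a=S_{j+s}a$, then
\[
\fint_{I_j}\big|\<v\zeta_k+\beta\zeta_k,a\>\big|\lesssim s^CM^{-3/2}\|a\| .
\]
\end{lemma}

\begin{proof}
Under (N) this follows from \eqref{form} and Lemma \ref{lem decay}. Assume (D). On $[0,2^j]$ the variable $a$ is independent of $\bu$ and $\Theta_j^*$, and
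\[
\cG^*(a\Theta_j^*)=\Theta_j^*\,\cG^*a-2\kappa\nabla a\cdot\nabla\Theta_j^* .
\]
Each of $La$, $\nabla a$, $\Delta a$ and $(\partial_0+\bU\cdot\nabla)a$ has norm $\lesssim M2^{-j-s}\|a\|$. The energies and octave norms of $\zeta_k$ and $\Theta_j^*$ are $O(M)$. Since $W(\zeta_k,a\Theta_j^*)$ vanishes at the wall, \eqref{id} shows that it is $O(M^C2^{-s}\|a\|)$ on $I_j$. Its terms containing $\kappa$ have mean absolute value $O(M^C2^{-j/2}\|a\|)$ there. Hence
\[
\fint_{I_j}|\<v\zeta_k,a\Theta_j^*\>|\lesssim M^{-2}\|a\| .
\]
With $\psi=\Theta_j^*-f_j^*$, independence gives
\[
\<v\zeta_k,a\Theta_j^*\>=f_j^*\<v\zeta_k,a\>+\<\zeta_k,a\>\<v,\psi\>+\<\zeta_k-\Pi^j\zeta_k,av\psi\> .
\]
Here $\<v,\psi\>=1-\kappa(f^*)'$, with $|\kappa(f^*)'|_j\lesssim2^{-j/2}$. Moreover $|v\psi|_j\lesssim1$, and $|\zeta_k-\Pi^j\zeta_k|_j\lesssim s^{3/2}M^{-1/2}$ by Lemma \ref{lem decay}. Divide by $f_j^*\asymp M$, and use $|f_j^*-f_m^*|\lesssim s^3$ and $|\zeta_k|_j\lesssim s^{3/2}$.
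\end{proof}

\subsubsection{Regularity uniform in the P\'eclet number}

For $\bz\in\R^d$ write $\delta_\bz\theta=\theta(\cdot+\bz)-\theta$, where the horizontal part of $\bz$ acts on $\Omega$.

\begin{lemma}\label{lem reg}
There is $\sigma>0$ such that, for $20\le j\le N/4$ and $|\bz|\le2^{j-4}$,
\[
|\delta_\bz\Theta_N|_j\lesssim N^{1/2}(2^{-j}|\bz|)^\sigma .
\]
\end{lemma}

\begin{proof}
Let $\theta=\Theta_N$ and $0<\sigma\le1/4$. In this proof $C$ is independent of $\sigma$, while $C_\sigma$ may depend on it. Let $r(\bz)=c_\sigma|\bz|^{-d-\sigma}$ be the kernel of $\Lambda=|\nabla|^\sigma$. With a cutoff $\chi$ equal to $1$ near $0$ and supported in $B(0,1/8)$, put
\[
\cM\theta=-\int\delta_\bz\theta\;r(\bz)\chi(\bz/y)\,d\bz .
\]
The energy identity for difference quotients shows that $\nabla\theta$, and hence $\cM\theta$, has locally finite energy. Let $\sum'$ denote a sum over $|i-j|\le6$, and put
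\[
n_j=|\cM\theta|_j,\qquad o_j^2=2^{-2\sigma j}{\sum}'e_i(\theta).
\]
By Lemma \ref{lem P} and $\kappa>0$, we have $|\delta_\bz\theta|_j\le C\min(1,2^{-j/2}|\bz|)\,2^{\sigma j}o_j$ on the support of the kernel. This gives the crude bound
\begin{equation}\label{crude}
n_j^2\le C_\sigma2^{-\sigma j}N .
\end{equation}

\emph{Localization.} Rescale so that $2^j=1$. Let $\vartheta=\chi_1(y)(\theta-a_j)$, where $\chi_1$ equals $1$ on $[1/5,5/4]$ and is supported in $[1/8,2]$. The kernels $r(1-\chi)$ and $|\bz|r\chi$ are integrable. By Lemma \ref{lem P}, it follows that $\cM\theta-\Lambda\vartheta$ has norm at most $C_\sigma o_j$ in $L^2([1/4,1]\times\Omega)$, and that
\begin{equation}\label{Lam}
\|\Lambda\vartheta\|_{L^2(\R\times\Omega)}\le C{\sum}'n_i+C_\sigma o_j .
\end{equation}
Also $\|a_j(\cM\theta)\|\le C_\sigma o_j$, because $S_j$ keeps only bounded horizontal frequencies and the indicator of an interval belongs to $H^\sigma(\R)$.

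\emph{The commutator.} The operator $\cM$ commutes with $L$ and $\partial_0$. The terms of $\cG\cM\theta$ in which a derivative falls on $\chi(\bz/y)$ have bounded kernels, and contribute at most $C_\sigma o_j$. With $\mathbf b=\bU+\bu$, what remains is
\[
\int\delta_\bz\mathbf b\cdot\nabla\theta(\cdot+\bz)\;r\chi\,d\bz .
\]
Write $\delta_\bz\mathbf b=(\bz\cdot\nabla)\mathbf b+\mathbf R$. The remainder $\mathbf R$ is divergence free in $\bz$, and is $O(|\bz|^2)$ times the local $C^2$ norm of $\mathbf b$. After an integration by parts, it acts on $\delta_\bz\theta$ through a kernel of order $|\bz|^{1-d-\sigma}$, which is integrable.

In the main term, the operator $\vartheta\mapsto\int z_\alpha\,\partial_\beta\vartheta(\cdot+\bz)\,r\,d\bz$ has symbol $-\sigma\xi_\alpha\xi_\beta|\xi|^{\sigma-2}$. The truncation by $\chi$ changes it by an operator with integrable kernel. By (H2), multiplication by the local $C^2$ norm of $\mathbf b$ is bounded from $\|\cdot\|$ to $\|\cdot\|_{y,*}$. Using \eqref{Lam}, we obtain
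\begin{equation}\label{comm}
[\cG\cM\theta]_{I_{j-1}\cup I_j}\le C\sigma{\sum}'n_i+C_\sigma o_j .
\end{equation}
The factor $\sigma$ is the essential gain. Lemma \ref{lem P} for $\cM\theta$ now yields
\begin{equation}\label{nj}
n_j^2\le C(e_{j-1}+e_j)(\cM\theta)+C\sigma^2{\sum}'n_i^2+C_\sigma o_j^2 .
\end{equation}

\emph{Summation.} Let $m=\lfloor N/3\rfloor$ and $\varphi(y)=\min(y,2^m)^{2\sigma}$. Then $y|\varphi'|\le2\sigma\varphi$ and $\sum_j\varphi(2^j)o_j^2\le CN$. Let $\chi_2$ be a cutoff equal to $1$ on $[2^{10},2^{2m}]$ and supported in $[2^9,2^{2m+1}]$. Put
\[
\mathcal N=\sum_{j=4}^{2m+7}\varphi(2^j)n_j^2,\qquad
\mathcal D=\int\varphi\chi_2^2\big(\cE(\cM\theta)+\kappa\|\nabla\cM\theta\|^2\big).
\]
By \eqref{crude}, any fixed number of terms at either end of $\mathcal N$ is at most $C_\sigma N$. This also controls the terms containing $\chi_2'$ in the weighted energy identity, by Young's inequality. That identity and \eqref{comm} give
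\[
\mathcal D\le C\sigma(\mathcal N+\mathcal D)+C_\sigma N ,
\]
while \eqref{nj} gives $\mathcal N\le C\mathcal D+C\sigma^2\mathcal N+C_\sigma N$. For small $\sigma$ we conclude that $\mathcal N\lesssim N$. The lemma follows from \eqref{Lam} and $\|\delta_\bz\vartheta\|_{L^2}\le2|\bz|^\sigma\|\Lambda\vartheta\|_{L^2}$.
\end{proof}

\subsubsection{Comparison of distant scales}

Fix $\bV$ and $A$. A \emph{system} is a choice of $\kappa$, $\bU$, $\bV^{\rm in}$ and a wall condition. Take three systems, possibly equal, integers $m_i\in[M,4M]$, and bounded real numbers $\nu_i$ with
\[
\nu_1+\nu_2+\nu_3=0 .
\]
A quantity is called \emph{negligible} if it is $O(2^{-\gamma M})$. Let $P=\lfloor M/20\rfloor$, and let $\cG_0$ be $\cG$ with $\kappa=0$.

Let $\theta^i$ be the convolution of $\Theta^i_{5m_i}$ with a mollifier $\varrho$ of radius $2^{0.7m_i}$. With $\mathbf b=\bU+\bu$,
\[
\cG_0\theta^i=\kappa\Delta\theta^i-\int\delta_{-\bz}\mathbf b\cdot\nabla\varrho(\bz)\;\delta_{-\bz}\Theta^i_{5m_i}\,d\bz .
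\]
For $|j-m_i|\le P$, Lemma \ref{lem reg} therefore gives
\[
[\cG_0\theta^i]_j\lesssim M^{1/2}\big(2^{j-1.4m_i}+2^{\sigma(0.7m_i-j)}\big),
\]
which is negligible. So are $|\theta^i-\Theta^i_{5m_i}|_j$ and, since the mean flux is $1$, $|1+\<v,\theta^i\>|_j$.

Rescale system $i$ by $2^{m_i}$ and subtract $m_i$ from the indices of its levels and octaves. Now $I_j=[2^{j-1},2^j]$ for all $|j|\le P$, and $1+y$ is replaced by $y$ in the norms. Realize the levels with index $>-M$ on a common space, and the lower ones independently. The operator $\partial_0+\bU\cdot\nabla$ involves only the differences $\bU(y)-c_k$, which equal $A\log(2^{-k}y)$ for the common levels. Hence on $[2^{-P},2^P]$ the three operators $\cG_0$ are restrictions of a single operator of the same form.

Until the end of the next proof, $e_j$ and $\Phi$ are taken with $\kappa=0$. Splitting a function $z$ into $\Pi^jz$ and the rest gives
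\begin{equation}\label{Phi0}
\fint_{I_j}|\Phi(z)|\lesssim|z|_j\,e_j(z)^{1/2}+e_j(z-\Pi^jz).
\end{equation}
The same splitting allows $e_j(z-\Pi^jz)\le e_j(z)$ in the first term too. Define
\begin{gather*}
w_k=\Pi_k\sum\nu_i\theta^i,\qquad z_k^i=(\Pi_k-\Pi_{k-1})\theta^i,\qquad p^i(y)=f^i(2^{m_i}y)-f^i_{m_i},\\
z_k=\sum\nu_iz_k^i,\qquad\widetilde z_k=\sum\nu_i\beta_iz_k^i ,
\end{gather*}
where $\beta_i=\iota_i/f^{i,*}_{m_i}$. For each $k$ introduce the slowly varying weight and the seminorm
\[
\varphi(y)=(2^{1-k}y)^{1/s^2},\qquad\llbracket z\rrbracket_k^2=\int_{2^{k-1-s^3}}^{2^{k-1}}\varphi\,\cE(z),
\]
and write $\varphi_j=\varphi(2^j)$. By Proposition \ref{prop wall}, $\llbracket z_k^i\rrbracket_k\lesssim1$.

Any combination $z$ of the $z_k^i$ with bounded coefficients satisfies $|z|_{k-1}^2\lesssim e_{k-1}(z)$. By \eqref{chain}, for $k-s^3\le j<k$ and up to negligible errors,
\begin{equation}\label{weighted}
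|z|_j\lesssim\sum_{l=j}^{k-1}e_l(z)^{1/2}\lesssim s^{3/2}\varphi_j^{-1/2}\llbracket z\rrbracket_k .
\end{equation}

\begin{proposition}\label{prop comp}
If all three systems have condition {\rm(N)}, then $\|\sum\nu_ip^i\|_{L^2(1/4,1)}$ is negligible. In general, for $1\le l\le2s$,
\[
\Big\|\sum\nu_ip^i\Big\|_{L^2(1/4,1)}+\max_{|k|\le l}\llbracket z_k\rrbracket_k\lesssim s^C\Big(\max_{|k|\le l+s}\llbracket\widetilde z_k\rrbracket_k+M^{-3/2}\Big).
\]
\end{proposition}

\begin{proof}
All energies and octave norms are $O(M)$, and we omit negligible errors. Let $Y_k=\Phi(w_k)(2^k)$. Since $\sum\nu_i=0$, the mean flux of $w_k$ is negligible. So \eqref{id} and \eqref{top} give $|Y_k|\lesssim e_k(w_k)$. Orthogonality at height $2^{k-1}$ gives
\begin{equation}\label{Yk}
Y_k-Y_{k-1}=e_k(w_k)+\Phi(z_k)(2^{k-1}).
\end{equation}
By Lemma \ref{lem P} for $w_0$,
\begin{equation}\label{prof}
\Big\|\sum\nu_ip^i\Big\|_{L^2(1/4,1)}^2\lesssim e_0(w_0)+e_{-1}(w_{-1})+e_{-1}(z_0).
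\end{equation}
It remains to bound the last term of \eqref{Yk} from below.

Suppose first that all conditions are (N), and let $|k|\le P/2$. By Lemma \ref{lem decay} and \eqref{Phi0}, the mean of $|\Phi(z_k)|$ on $I_{1-P}$ is negligible. Hence \eqref{id} gives $\Phi(z_k)(2^{k-1})\ge e_{k-1}(z_k)$. Lemma \ref{lem seq}, with $X_k=e_k(w_k)+e_{k-1}(z_k)$, shows that \eqref{prof} is negligible.

In the general case let $|k|\le3s$ and $z=z_k$. The weight $\varphi$ equals $2^{-s}$ at the lower end of its interval, so \eqref{id} gives
\[
\Phi(z)(2^{k-1})=\llbracket z\rrbracket_k^2+\int\varphi'\,\Phi(z)+O(M^{-3}),\qquad\varphi'=\frac{\varphi}{s^2y} .
\]
On $I_j$ take $a=a_{j+s}(z)$ if $j+s<k$, and $a=0$ otherwise. Since $\<va,a\>=0$,
\[
\Phi(z)=\Phi(z-a)-\<vz,a\> .
\]
As $\Pi^ja=a$, the bounds \eqref{Phi0}, \eqref{chain} and \eqref{weighted} show that the first term contributes at most
\[
Cs^{-2}\sum_j\varphi_j\,e_j(z)^{1/2}\sum_{i=j}^{\min(j+s,k-1)}e_i(z)^{1/2}\lesssim s^{-1}\llbracket z\rrbracket_k^2 .
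\]
For the second term, apply Lemma \ref{lem Robin} in each system, and then \eqref{weighted}:
\[
\varphi_j\fint_{I_j}|\<vz,a\>|\lesssim\varphi_j\|a\|\big(|\widetilde z_k|_j+s^CM^{-3/2}\big)\lesssim s^C\llbracket z\rrbracket_k\big(\llbracket\widetilde z_k\rrbracket_k+M^{-3/2}\big).
\]
There are $s^3$ values of $j$. Therefore, for large $M$,
\[
\Phi(z_k)(2^{k-1})\ge\tfrac12\llbracket z_k\rrbracket_k^2-s^C\big(\llbracket\widetilde z_k\rrbracket_k^2+M^{-3}\big).
\]
For each $|m|\le l$, apply Lemma \ref{lem seq} on $[m-s,m+s]$ with $X_k=e_k(w_k)+\frac12\llbracket z_k\rrbracket_k^2$. Together with \eqref{prof} this proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm log}}

For one system put $p_m(y)=f(2^my)-f_m$. The increment $r_m=f_m-f_{m-1}=-\overline{p_m}(1/2)$ is a bounded linear functional of $p_m\in L^2(1/4,1)$.

\emph{The slope.} Take $\nu=(1,-1,0)$ in Proposition \ref{prop comp}. Since $\beta_i\lesssim1/M$,
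\begin{equation}\label{first}
\|p^1-p^2\|_{L^2(1/4,1)}+\max_{|k|\le2s}\llbracket z_k^1-z_k^2\rrbracket_k\lesssim s^C/M .
\end{equation}
Summing over dyadic $M$, we see that $p_m$ converges at rate $m^{-1}\log^Cm$ to a limit $p$ which is the same for all systems. Hence $r_m\to\rho$ and $f_m=\rho m+O(\log^Cm)$. By Proposition \ref{prop wall}, $\rho>0$. Define
\[
\cK=(\log2)/\rho .
\]
For $1/2\le y\le1$ we have $p_m(y/2)=p_{m-1}(y)-r_m$. So $p(y)-p(y/2)=\rho$, and therefore $\overline p(y)=\cK^{-1}\log y$. Since $\overline f(2^my)=f_m+\overline{p_m}(y)$, it remains to expand $f_m$.

\emph{Condition} (N). By the first part of Proposition \ref{prop comp}, $p_m$ converges exponentially in $m$. Thus $f_m=\rho m+B_N+O(2^{-\gamma m})$, and the first expansion follows.

\emph{Condition} (D). The first step, applied to the adjoint, gives $f_m^*=\rho^*m+O(\log^Cm)$, with the same $\rho^*>0$ for all systems. Take three systems with condition (D), and assume that
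\[
\sum\nu_i=\sum\nu_i/m_i=0 .
\]
Then $|\sum\nu_i\beta_i|\lesssim s^CM^{-2}$. Write
\[
\widetilde z_k=\Big(\sum\nu_i\beta_i\Big)z_k^1+\sum\nu_i\beta_i(z_k^i-z_k^1).
\]
By \eqref{first}, $\llbracket\widetilde z_k\rrbracket_k\lesssim s^CM^{-2}$ for $|k|\le2s$. A second use of Proposition \ref{prop comp} gives
\begin{equation}\label{three}
\Big|\sum\nu_ir^i_{m_i}\Big|\lesssim s^CM^{-3/2}\lesssim M^{-4/3}.
\end{equation}

Apply this to a single system, at the scales $(m,2m,4m)$, with $\nu=(1,-3,2)$. The numbers $b_m=2m(r_m-r_{2m})$ then satisfy $|b_m-b_{2m}|\lesssim m^{-1/3}$. So they converge along the powers of two to some $b$, and for such $m$
\[
r_m=\rho+\sum_{l\ge0}\frac{b_{2^lm}}{2^{l+1}m}=\rho+\frac bm+O(m^{-4/3}).
\]
For $m'\in[m,2m]$, the number $1/m'$ is a convex combination of $1/m$ and $1/(2m)$. Hence \eqref{three} extends the expansion to every $m'$ and to every system with condition (D), with the same $b$. Summation gives
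\[
f_m=\rho m+b\log m+\text{const}+O(m^{-1/3}),
\]
which is the second expansion. \qed

\subsection{Proof of Theorem \ref{thm b}}

Take $\bU=0$, $\bV^{\rm in}=0$ on a one-point space, and $\bV$ as in \eqref{inter}. Let $\varepsilon_k$ be the spin of level $k$. A hat denotes reversal of the sign of all the Gaussian variables, so that $\Theta_k^*=\widehat\Theta_k$ and $f^*=f$. Superscripts $D$ and $N$ indicate the wall condition. With $M=k$, put $\alpha_k=a_{k-s}(\zeta_k^N)$.

\subsubsection{A criterion for $b<0$}

By \eqref{id}, $W_k=W(\Theta_k^D,\widehat\Theta_k^N)$ does not depend on $y$. Average it over $I_k$, using $W(\Theta_k^D,1)=1=-W(1,\widehat\Theta_k^N)$ and Proposition \ref{prop wall}. By Theorem \ref{thm log},
\[
W_k=f_k^N-f_k^D+O(1)=-b\log k+O(1).
\]
By orthogonality, $W_k-W_{k-1}=W(\zeta_k^D,\widehat\zeta_k^N)$ below height $2^{k-1}$. Average this over $I_j$ with $j=k-2s$. Lemma \ref{lem decay} and \eqref{chain} give $|\zeta_k^N-\alpha_k|_j\lesssim2^{-\gamma s}$. The bounds \eqref{first} and \eqref{weighted} give $|\zeta_k^D-\zeta_k^N|_j\lesssim s^C/k$. By Lemma \ref{lem Robin},
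\[
W_k-W_{k-1}=-\fint_{I_j}\<v\zeta_k^D,\widehat\alpha_k\>+O(k^{-2})=\frac{\<\alpha_k,\widehat\alpha_k\>}{f_k^D}+O(k^{-4/3}).
\]
Thus $b<0$ if $\liminf_k\<\alpha_k,\widehat\alpha_k\>>0$. Let $\E_\varepsilon$ be the conditional expectation given the spins. Splitting $\alpha_k$ into its even and odd parts under the hat, we get
\begin{equation}\label{evenodd}
\<\alpha_k,\widehat\alpha_k\>\ge\<\alpha_k,\varepsilon_k\>^2-\|\alpha_k-\E_\varepsilon\alpha_k\|^2 .
\end{equation}
From now on the wall condition is (N).

\subsubsection{The fast variables}

We need bounds which are uniform in $\lambda$ and $\eta$. If $g$ depends only on levels $\le k$, then
\begin{equation}\label{fast}
\|g-\E_\varepsilon g\|^2\lesssim\lambda^{-2}2^k\cE(g).
\end{equation}
The velocity has size $\lambda$, and it is centred in Gaussian variables which relax at rate $\lambda^2$. Hence both bounds in \eqref{form}, and also \eqref{top}, are uniform.

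Lemma \ref{lem P} with $g=0$ is uniform as well. Indeed $\partial_0=0$, so we may drop the first component of $\mathbf B$ and test with $\lambda^{-2}\bu\cdot\Gamma^{-1}\Psi$, where $\Gamma=\lambda^{-2}\E[\bu\otimes\bu]$.

The upper bounds in Proposition \ref{prop wall}, and Lemma \ref{lem decay} under (N), use only these facts and the first bound in \eqref{gap}. They therefore hold with uniform constants once $k$ is large. In particular, for fixed $i\ge1$,
\[
\|\alpha_k-a_{k-i}(\zeta_k)\|\lesssim2^{-\gamma i},\qquad2^{k-i}\cE(a_{k-i}(\zeta_k))\lesssim1 .
\]
By \eqref{fast},
\begin{equation}\label{odd}
\limsup_{k\to\infty}\|\alpha_k-\E_\varepsilon\alpha_k\|\lesssim\inf_i\big(2^{-\gamma i}+\lambda^{-1}2^{i/2}\big)\longrightarrow0\qquad(\lambda\to\infty).
\end{equation}

\subsubsection{The spins}

By \eqref{evenodd} and \eqref{odd}, it suffices to prove the following for some $\eta$: every subsequential limit $\alpha$ of $\<\alpha_k,\varepsilon_k\>$, as first $k\to\infty$ and then $\lambda\to\infty$, is nonzero.

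Rescale by $2^k$ and subtract $k$ from all indices. For finite $S\subset\mathbb Z$ put $\varepsilon_S=\prod_{i\in S}\varepsilon_i$ and $\mu_S=\sum_{i\in S}2^{-i}$. Let $\Theta$ be the rescaled wall solution, with enough levels retained, minus the constant $f_k$. Along further subsequences, $\<\Theta,\varepsilon_S\>$ and $-\<v\Theta,\varepsilon_S\>$ converge weakly in $L^2_{\rm loc}(0,\infty)$ to limits $g_S$ and $j_S$, with $j_\emptyset=1$.

The uniform bounds give $|g_\emptyset|_i\lesssim1+|i|$, and $|g_S|_i+|j_S|_i\lesssim1$ for $S\ne\emptyset$. By Lemma \ref{lem decay}, for $i<0$,
\begin{equation}\label{tails}
|g_{\{0\}}-\alpha|_i+|j_{\{0\}}|_i+|g_{\{0,i\}}|_i+|g_{\{0,i\}}|_{i+1}\lesssim2^{\gamma i}.
\end{equation}

Let $v_i$ be the vertical velocity of level $i$, and let $V_{0,d}$ be the vertical component of $\bV_0$. Put
\[
\psi=\lambda^{-2}\sum_i2^iv_i,\qquad D_i(y)=2^i\,\E V_{0,d}(2^{-i}y)^2,\qquad D=\sum_iD_i\asymp y .
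\]
Then $\E_\varepsilon(v\psi)=\sum_i(1+\eta\varepsilon_i)D_i$, and $-L(\varepsilon_S\psi)=\varepsilon_Sv+O(\lambda^{-1})$ in $L^2(\Omega)$, locally in $y$.

Test $\cG\Theta=0$ with $\chi\varepsilon_S$ and with $\chi\varepsilon_S\psi$, where $\chi\in C_c^\infty(0,\infty)$. The molecular terms vanish as $k\to\infty$. The function $\nabla\cdot(\bu\chi\psi)$ is bounded in $L^2$ uniformly in $\lambda$. By \eqref{fast} it may be replaced in the limit by its conditional mean $\partial_y(\chi\E_\varepsilon(v\psi))$. We obtain, in the sense of distributions,
\begin{equation}\label{limit}
j_S'=\mu_Sg_S,\qquad j_S=Dg_S'+\eta\sum_iD_i\,g'_{S\triangle\{i\}} .
\end{equation}

Let $G$ be the positive decreasing solution of $(DG')'=G$, normalized by $DG'\to-1$ at $0$. Since $D\asymp y$, it grows logarithmically at $0$, and $G$ and $DG'$ decay faster than any power at infinity. By \eqref{limit},
\[
\big(DG'g_{\{0\}}-Gj_{\{0\}}\big)'=-\eta\,G'\sum_iD_i\,g'_{\{0\}\triangle\{i\}} .
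\]
Integrate against smooth cutoffs which exhaust $(0,\infty)$. By \eqref{tails},
\begin{equation}\label{alpha}
\frac\alpha\eta=\sum_{i\in\mathbb Z}\int_0^\infty(G'D_i)'\,g_{\{0\}\triangle\{i\}}\,dy ,
\end{equation}
and the series converges uniformly in $\eta$.

Now let $\eta\to0$. Any weak limits satisfy $Dg_\emptyset'=1$ and $(Dg_S')'=\mu_Sg_S$. For $S\ne\emptyset$ the octave norms of $g_S$ are bounded, and this forces $g_S=0$. Indeed, boundedness at $0$ implies $Dg_S'\to0$ there, so
\[
Dg_Sg_S'=\int_0^y\big(D(g_S')^2+\mu_Sg_S^2\big),
\]
and a nonzero solution would satisfy $g_S^2\gtrsim\log y$ at infinity.

Hence the right side of \eqref{alpha} tends to $-\int G'D_0/D>0$, whichever subsequences were chosen. So for small $\eta$ every limit $\alpha$ is positive. For such an $\eta$ and all large $\lambda$ we conclude that $b<0$. \qed

\begin{thebibliography}{99}

\bibitem{AAMN} D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack, Variational methods for the kinetic Fokker--Planck equation. \emph{Anal. PDE} 17 (2024).

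\bibitem{Bar} G. I. Barenblatt, Scaling laws for fully developed turbulent shear flows. Part 1. \emph{J. Fluid Mech.} 248 (1993).

\bibitem{CMM} S. I. Chernyshenko, I. Marusic, R. Mathis, Quasi-steady description of modulation effects in wall turbulence. arXiv:1203.3714.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).

\bibitem{FK} A. Fannjiang, T. Komorowski, Turbulent diffusion in Markovian flows. \emph{Ann. Appl. Probab.} 9 (1999).

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Eddy heat exchange at the boundary under white noise turbulence. \emph{Philos. Trans. Roy. Soc. A} 380 (2022), 20210096.

\bibitem{FLN} F. Flandoli, T. Lange, C. Nobili, Wall-to-wall heat transport by stochastic velocity fields. arXiv:2611.41078.

\bibitem{FL} F. Flandoli, E. Luongo, Heat diffusion in a channel under white noise modeling of turbulence. \emph{Math. Eng.} 4 (2022).

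\bibitem{KY} B. A. Kader, A. M. Yaglom, Heat and mass transfer laws for fully turbulent wall flows. \emph{Int. J. Heat Mass Transfer} 15 (1972).

\bibitem{KLO} T. Komorowski, C. Landim, S. Olla, \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem{LL} L. D. Landau, E. M. Lifshitz, \emph{Fluid Mechanics}, 2nd ed. Pergamon, 1987.

\bibitem{Pap} U. Pappalettera, Quantitative mixing and dissipation enhancement property of Ornstein--Uhlenbeck flow. arXiv:2104.03732.

\bibitem{Por} A. Porporato, Wall-bounded flows as first-passage problems: the mean velocity as the residence time of momentum. arXiv:2612.13535.

\bibitem{Tou} R. A. Toupin, Saint-Venant's principle. \emph{Arch. Rational Mech. Anal.} 18 (1965).

\bibitem{Tow} A. A. Townsend, \emph{The Structure of Turbulent Shear Flow}, 2nd ed. Cambridge University Press, 1976.

\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971).

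\end{thebibliography}

\end{document}
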